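# Exact quantum circuit gradients with a single state vector on HPC platforms

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a state-vector simulator can differentiate a circuit exactly in the memory it needs to run it. The adjoint method, as used in PennyLane Lightning and later simulators, stores at least two state vectors and makes three sweeps through the circuit. Building on an interference technique from photonics, we use one vector. The cost remains three sweeps for diagonal and Pauli-word observables. It is five sweeps for an arbitrary Pauli sum or sparse Hamiltonian, and $2m+1$ for the Jacobian of $m$ Pauli words. With an asymptotically vanishing fraction of extra memory, three sweeps handle every such Hamiltonian to working precision. We also prove that three sweeps are optimal: an exact algorithm with memory for $w$ vectors needs $3L-O(w)$ applications of $L$ black-box gates. The kernels distribute across nodes with balanced load. All results are analytical, and no timings are reported.

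## 1 Introduction

The PennyLane Lightning simulators [1] run and differentiate quantum circuits on CPUs, GPUs and distributed systems, reaching 41 qubits on multiple nodes. At this scale memory decides which circuits can be studied. A forward execution updates one state vector in place. Lightning's adjoint pipeline adds one vector per observable, or works through smaller batches at extra cost.

The leanest form of the adjoint method stores two vectors [2–4]. Recent GPU work reduces its kernel overheads but keeps both [5, 6]. The parameter-shift rule [7] needs only one vector, but runs the circuit twice per parameter. We remove the second vector, at a constant number of circuit traversals per observable, for three workloads considered in [1]:

- gradients of diagonal cost functions, as in QAOA and classifiers;
- gradients of Hamiltonians with many non-commuting terms, as in the variational quantum eigensolver (VQE);
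- Jacobians of many observables on a distributed state vector.

Our starting point is due to Hughes et al. [8]. They measure the exact gradient of a photonic mesh from intensities in three passes, one of which superposes the forward and adjoint fields. Pai et al. [9] realised this experimentally. Superposed fields also save storage in wave simulation [10, 11], and related echoes with an infinitesimal perturbation appear in [12, 13]. The polarization identity and the three-pass schedule for one cost function belong to this line of work.

Used directly in a simulator, that schedule must overwrite a state $\psi$ with $H\psi$, and for a many-term Hamiltonian this product normally needs the second vector again. Our contributions are a reversible form of the schedule that chains observables, kernels that handle arbitrary Hamiltonians, and a matching lower bound on the three sweeps. To our knowledge, these are new.

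Section 2 gives the algorithm and its kernels. Section 3 compares its cost with the lower bound and with other methods, Section 4 treats distributed execution, and Section 5 discusses limitations. The longer proofs are in the appendices.

## 2 Single-vector adjoint architecture

Consider gates $U_1,\dots,U_L$ on $n$ qubits. We assume that the amplitudes of the input $\psi_0$ can be generated on demand, as for a basis or product state. Of the gates, $P$ carry a parameter $\theta_k$, with Hermitian generator $G_k=i(\partial U_k/\partial\theta_k)U_k^\dagger$. Shared parameters and multi-parameter gates follow by the chain rule. A *sweep* applies all $L$ gates, or their adjoints in reverse order, to one vector.

For any matrix $A$, define

$$
\psi_k=U_k\cdots U_1\psi_0,\qquad
\lambda_k=U_{k+1}^\dagger\cdots U_L^\dagger A\psi_L,
$$

$$
g_k(A)=2\,\mathrm{Im}\langle\lambda_k|G_k|\psi_k\rangle. \tag{1}
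$$

Since $\partial\psi_L/\partial\theta_k=-iU_L\cdots U_{k+1}G_k\psi_k$, a Hermitian $H$ satisfies $\partial\langle H\rangle/\partial\theta_k=g_k(H)$. Note that $g_k$ is additive in $A$, including for non-Hermitian $A$.

The usual adjoint method makes one sweep to obtain $\psi_L$, and two more to carry $\psi$ and $\lambda$ backwards together.

### 2.1 Implementing the gradient sweeps

For real $\varepsilon$, let $\phi_k^\pm=\psi_k\pm i\varepsilon\lambda_k$. Expanding the two quadratic forms gives

$$
\langle\phi_k^+|G_k|\phi_k^+\rangle-\langle\phi_k^-|G_k|\phi_k^-\rangle
=4\varepsilon\,\mathrm{Im}\langle\lambda_k|G_k|\psi_k\rangle
=2\varepsilon\,g_k(A). \tag{2}
$$

This holds for every $\varepsilon$. We fix $\varepsilon=1/(2\Lambda)$, where $\Lambda\ge\|A\|$.

Call $A$ *in-place* if we have kernels that overwrite a vector $\phi$ with $(I+i\varepsilon A)\phi$ and with $(I-i\varepsilon A)^{-1}\phi$, using scratch space polynomial in $n$. We call these operations the *kick* and the *release*.

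**Algorithm 1: Single-vector Jacobian**

```
Data: ψ_0, gates U_1..U_L, in-place matrices A_1..A_m with scales ε_1..ε_m
φ ← ψ_0
for k ← 1 to L:  φ ← U_k φ
for j ← 1 to m:
    φ ← (I + i ε_j A_j) φ                          // kick
    for k ← L down to 1:
        if U_k is parametric:  J[j,k] ← ⟨φ|G_k|φ⟩
        φ ← U_k† φ
    φ ← 2ψ_0 − φ                                   // reflection
    for k ← 1 to L:
        φ ← U_k φ
        if U_k is parametric:  J[j,k] ← (J[j,k] − ⟨φ|G_k|φ⟩) / (2 ε_j)
    if j < m:  φ ← (I − i ε_j A_j)⁻¹ φ             // release
```

**Theorem 1.** *Algorithm 1 returns $J[j,k]=g_k(A_j)$ exactly. It uses $2m+1$ sweeps, one state vector and the $mP$ output values.*

*Proof.* Suppose round $j$ starts with $\phi=\psi_L$, as the first round does. The kick produces $\phi_L^+$, so the backward sweep visits every $\phi_k^+$. The reflection turns $\psi_0+i\varepsilon\lambda_0$ into $\psi_0-i\varepsilon\lambda_0$, so the forward sweep visits every $\phi_k^-$. Equation (2) gives the output. The round ends with $\phi_L^-=(I-i\varepsilon A_j)\psi_L$, and the release restores $\psi_L$. ∎

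Each parameter now needs two quadratic forms on one vector instead of one inner product on two. Both can be accumulated within the gate kernel's own loop.

Three common types of observable are in-place:

- Diagonal observables, with any number of terms, rescale each amplitude separately.
- Pauli words act on disjoint pairs of amplitudes.
- Observables on a few wires use the ordinary dense gate kernel.

For a classical loss $f(\langle H_1\rangle,\dots,\langle H_m\rangle)$, the first sweep supplies the weights $v_j=\partial_j f$. The gradient is then $g_k(\sum_j v_jH_j)$. If the $H_j$ are diagonal, this takes three sweeps in total.

### 2.2 Implementing kernels for general Hamiltonians

Let $H$ be a Hermitian matrix whose rows can be generated on demand, such as a Pauli sum or a stored sparse matrix. Applying $H$ in place is the remaining difficulty. Cook et al. [14] give in-place matrix-vector products in general, but not at a cost proportional to the number of non-zero entries. We avoid the product by splitting $H$ into two non-Hermitian in-place parts.

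As in multicolour Gauss–Seidel iteration [15], assign each index $x$ an integer colour $c(x)$, with $c(x)\ne c(y)$ whenever $x\ne y$ and $H_{xy}\ne0$. The choice $c(x)=x$ always works, and Section 4.1 gives a parallel one. Define

$$
B_{xy}=\begin{cases}H_{xy},&c(y)<c(x),\\ H_{xx}/2,&y=x,\\ 0,&\text{otherwise.}\end{cases}
$$

Then $H=B+B^\dagger$. If $\Lambda$ bounds the absolute row sums of $H$, then $\|B\|\le\Lambda$. For a Pauli sum, we can take $\Lambda$ to be the sum of the absolute coefficients.

**Algorithm 2: Triangular kick and release**

```
kick:     for colours γ in decreasing order, for all x with c(x) = γ:
              φ[x] ← (1 + iε H[x,x]/2) φ[x] + iε Σ_{y: c(y)<γ} H[x,y] φ[y]

release:  for colours γ in increasing order, for all x with c(x) = γ:
              φ[x] ← (φ[x] + iε Σ_{y: c(y)<γ} H[x,y] φ[y]) / (1 − iε H[x,x]/2)
```

**Theorem 2.** *The exact gradient of $\langle H\rangle$ can be computed with one state vector, five sweeps and three triangular passes. Each pass uses half of the off-diagonal entries of $H$. The Jacobian of $m$ such Hamiltonians takes $4m+1$ sweeps.*

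*Proof.* Apart from the amplitude it updates, the kick reads only lower colours, which have not yet been overwritten. It therefore applies $I+i\varepsilon B$. The release is forward substitution for $I-i\varepsilon B$, with non-zero denominators because $H_{xx}$ is real. Reversing the colour order handles $B^\dagger$.

Both matrices are thus in-place. Run Algorithm 1 on $B$ and $B^\dagger$, which takes two kicks and one release, and use $g_k(H)=g_k(B)+g_k(B^\dagger)$. For $m$ Hamiltonians, run it on all $2m$ parts. ∎

#### 2.2.1 Three sweeps with a small buffer

A single round needs no release. Any method of overwriting $\phi$ with $M\phi$, where $M=I+i\varepsilon H$, therefore gives the gradient in three sweeps. We give two methods whose extra memory is asymptotically negligible.

**Proposition 3.** *If every Pauli word in $H$ has at most $\kappa$ factors $X$ or $Y$, one exact product with $M$ can overwrite $\phi$ using a buffer of*

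$$(\kappa+1)\binom{n}{\lfloor n/2\rfloor}=O\big((\kappa+1)2^n/\sqrt n\big)$$

*amplitudes.*

*Proof.* For $h=0,\dots,n$, compute the outputs of Hamming weight $h$ into the buffer. They depend only on inputs of weights $h-\kappa,\dots,h+\kappa$. Inputs of weight $h-\kappa$ are never read again, so that layer can now be copied back. The buffer holds at most $\kappa+1$ layers and is flushed at the end. ∎

This covers local spin models, and Jordan–Wigner molecular Hamiltonians, for which $\kappa=4$. For arbitrary $H$ we can instead split the floating-point significands, a device used for accurate matrix products in [16].

**Proposition 4.** *Let $\phi$ have $b$-bit significands, and let $t$ divide $b$. Then $M\phi$ can overwrite $\phi$ in $t$ products with $M$. Each real number needs $b/t$ extra significand bits and one extra sign and exponent. The additional error is at most $6t\,2^{-b}\|M\|\|\phi\|$.*

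The proof is in Appendix B. The relative memory overhead vanishes as $t$ and the precision grow.

## 3 Performance comparisons

We compare methods by stored vectors and gate applications. We first ask whether extra memory could remove a sweep.

### 3.1 Analysis of the sweep count

Let $n\ge4$, $L\ge4$ and $N=2^n$, and let $Z$ act on the first qubit. The input consists of unitaries $V_1,\dots,V_L\in U(N)$. The task is to output the gradient of $\langle Z\rangle$ at $\theta=0$ for

$$U_k=e^{-i\theta_kZ}V_k,\qquad \psi_0=|0\cdots0\rangle.$$

An algorithm keeps $S$ real numbers, including its outputs. A *call* replaces a block $x\in\mathbb C^N$ of its memory by $V_kx$ (a forward call) or by $V_k^\dagger x$ (an adjoint call). Computation between calls is free and may be nonlinear.

The algorithm is *regular* if, on some non-empty open set $\Omega$ of inputs, it calls a fixed sequence of gates in fixed directions and updates its memory by smooth maps. Every program with a bounded number of real arithmetic operations, square roots and comparisons is regular. Indeed, at each comparison or square root we can shrink $\Omega$ until the continuous quantity involved has constant sign, possibly zero.

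**Theorem 5.** *Every regular algorithm that outputs the exact gradient makes at least*

$$3L-10-\frac{S}{2^n-8}$$

*calls. With memory for $w$ state vectors, $S=2w\,2^n$, this is at least $3L-10-4w$.*

The proof is in Appendix A. Algorithm 1 makes $3L$ calls with $S=2^{n+1}+L+O(1)$. For $L\le2^n$, it is therefore optimal up to an additive constant number of gates. Each stored $\psi_k$ saves the usual adjoint method one call, so the dependence on $S$ is also correct up to a constant factor.

The same appendix shows that the Jacobian of $m$ single-qubit $Z$ observables needs $(m+1)(L-m-1)$ calls with any amount of memory. For deep circuits, $2m+1$ sweeps is thus within a factor of two of optimal.

#### 3.1.1 Comparison with other methods

| Output | Method | State vectors | Sweeps |
|---|---|---|---|
| Gradient | Parameter shift [7] | 1 | $2P$ |
| Gradient | Jones and Gacon [3] | 3 | 3 |
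| Gradient | Two-vector adjoint [2, 4] | 2 | 3 |
| Gradient | **Theorem 1**, in-place observable | **1** | **3** |
| Gradient | **Theorem 2**, any sparse $H$ | **1** | **5** |
| Gradient | **Propositions 3 and 4** | $1+o(1)$ | **3** |
| Jacobian | Lightning, fully preallocated [1] | $\ge m+1$ | $m+2$ |
| Jacobian | Two-vector adjoint, repeated | 2 | $3m$ |
| Jacobian | **Theorem 1**, in-place observables | **1** | $2m+1$ |

*Table 1: Costs of exact differentiation. Generator and observable evaluations are not counted as sweeps. The Jacobians have $m$ rows.*

For $m\ge2$, Theorem 1 improves on the repeated two-vector method in both memory and sweeps.

### 3.2 Analysis of rounding errors

Since $\varepsilon$ is not small, Equation (2) does not suffer the precision loss of a finite difference. Suppose that each vector operation in Algorithm 1, on an input of norm at most 2, commits an error of norm at most $\eta$. Suppose also that each quadratic form, including its use in the output, commits an error of at most $\eta\|G_k\|$.

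**Proposition 6.** *If $(4L+2)\eta\le1/2$, the three-sweep gradient has error at most $25(L+1)\eta\Lambda\|G_k\|$ in component $k$. For sufficiently small $L\eta$, the five-sweep gradient has error $O(L\eta\Lambda\|G_k\|)$. For $m$ Hermitian in-place observables and sufficiently small $mL\eta$, the error is $O(mL\eta\Lambda\|G_k\|)$.*

The proof is in Appendix B. For a single gradient, this is the same order as the standard worst-case bound for the two-vector method. The proposition does not cover long chains of triangular parts. Restarting from $\psi_0$ for each Hamiltonian, at $5m$ sweeps in total, keeps the five-sweep bound.

### 3.3 Single-node workloads: VQE and the metric tensor

The C₂H₄ problem in [1] has 28 qubits and nearly 9000 Pauli words. One complex double-precision vector takes 4 GiB. The two-vector method needs 8 GiB, whereas Theorem 2 needs 4 GiB, at $5/3$ times the gate applications. The buffer bound in Proposition 3 is about three quarters of a vector here, so Theorem 2 gives the larger saving at this size.

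Natural-gradient optimization also needs the metric tensor. Jones [17] computes it with $O(P^2)$ gate applications and five work vectors, for $L=P$. One vector suffices. For $j\le k$, its entries are

$$
F_{jk}=\mathrm{Re}\langle\psi_j|G_jU_{j+1}^\dagger\cdots U_k^\dagger G_k|\psi_k\rangle
-\langle\psi_j|G_j|\psi_j\rangle\langle\psi_k|G_k|\psi_k\rangle.
$$

By Equation (1), the first term equals $g_j(-iG_k)/2$ for the circuit truncated after gate $k$. The second term is read during the first sweep. For generators on a few wires, or Pauli words, $-iG_k$ is in-place. Theorem 1 then gives column $k$ in $3k$ gate applications, and the whole tensor in $3P(P+1)/2$.

## 4 Gradient execution across HPC systems

Suppose that $2^g$ ranks share the state vector, with the top $g$ index bits selecting the rank. The sweeps reuse the forward simulator's kernels. A general-angle kernel for $e^{-i\theta G}$ already brings together the amplitudes coupled by $G$, so the quadratic forms need no further exchange of amplitudes.

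The reflection is local, as are diagonal kicks and releases. The outputs are linear in the ranks' partial sums, so one final reduction of $mP$ numbers suffices. It remains to distribute Algorithm 2.

### 4.1 Distributed Hamiltonian kernels

A Pauli word couples index $x$ to $x\oplus s$, where the *mask* $s$ marks its $X$ and $Y$ factors. Suppose that $H$ has $q\ge1$ distinct non-zero masks, and let $r=\lceil\log_2q\rceil+1$.

**Proposition 7.** *If $n-g\ge r+2$, there is a valid colouring with $2^r<4q$ colours, in which every rank holds $2^{n-g-r}$ amplitudes of each colour. It can be found in an expected constant number of random trials. Each triangular pass transfers $2^{n-1}$ amplitudes per mask that flips a rank bit, using communication buffers of fixed size.*

*Proof.* Choose a uniformly random linear map $c:\mathbb F_2^n\to\mathbb F_2^r$, and read its values as integers. The colouring is valid if $c(s)\ne0$ for every non-zero mask. This fails with probability at most $q2^{-r}\le1/2$.

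The colouring is balanced if $c$ is surjective on the $n-g$ local bits. Otherwise, some non-zero combination of its rows vanishes on those bits, which has probability at most $2^{r-(n-g)}\le1/4$. A trial therefore succeeds with probability at least $1/4$, and both conditions are easily checked.

While colour $\gamma$ is updated, mask $s$ reads colour $\gamma\oplus c(s)$ from a single partner rank. It is used only if $\gamma\oplus c(s)<\gamma$, which holds for exactly half of the colours. The partner amplitudes do not change during this phase, so they can be streamed and accumulated in pieces. The argument for $B^\dagger$ is symmetric. ∎

The three passes of Theorem 2 thus move $3/2$ times as much data as an out-of-place product that exchanges the vector once per mask. Each pass has fewer than $4q$ synchronized phases.

### 4.2 Distributed Jacobian workloads

The distributed gradient benchmark in [1] differentiates $\langle Z\rangle$ on each of the $n$ qubits. Its experiments use up to 512 GPUs of 80 GB, which together hold $2.56\times10^{12}$ complex double-precision amplitudes. Table 2 shows the largest Jacobian that fits in this memory.

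| Method | State vectors | Largest $n$ | Sweeps |
|---|---|---|---|
| One preallocated vector per observable | $n+1$ | 36 | $n+2$ |
| Two-vector adjoint, repeated | 2 | 40 | $3n$ |
| **Algorithm 1** | **1** | **41** | $2n+1$ |
| Forward execution only | 1 | 41 | 1 |

*Table 2: Calculated capacity, excluding communication buffers. These are not measured runs.*

The gradient of any classical loss of these $n$ outputs also fits at 41 qubits. It takes three sweeps, with three times the amplitude traffic of a forward execution.

## 5 Summary and conclusions

Exact gradients, Jacobians and the metric tensor can all be computed in one state vector. For in-place observables, this halves the memory of the leanest adjoint method without adding gate applications. Arbitrary Hamiltonians need either two more sweeps or an asymptotically negligible buffer. In the black-box model, each further stored vector saves only a constant number of gate applications.

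There are three main limitations:

- The method needs unitary gates and complex amplitudes. If the circuit, input and Hamiltonian are real, as in many chemistry ansätze, a real-arithmetic simulator already fits both adjoint vectors in the space of one complex vector. We gain nothing over such a simulator.
- Theorem 5 concerns exact algorithms with black-box gates. It does not restrict gate fusion or approximations. For example, neglecting the $\varepsilon^2$ term in a quadratic form, as in [11], gives a biased gradient in two sweeps.
- We have not implemented the kernels, so the practical cost of synchronization and memory access in Algorithm 2 is unmeasured.

We leave open whether the counts of five and $2m+1$ sweeps are optimal for one vector with efficient observable kernels.

## Appendix A: Lower bounds on gate applications

Call gate $k$ *light* if $k\ge4$ and it receives at most two calls. We show that all light gates have their first calls before any has its second, and that the memory in between must grow with the number of light gates.

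### A.1 Preliminaries

Throughout, $\theta=0$, and $X$ and $Z$ act on the first qubit. We use the following elementary fact.

**(∗)** If a complex plane $\Pi$ has basis $(p,z)$ and $d\perp\Pi$, there is a skew-Hermitian $T$ with $Tp=d$, $Tz=0$ and $T\Pi\subseteq\mathbb Cd$.

To see this, take $T=df^\dagger-fd^\dagger$, where $f\in\Pi$ satisfies $f^\dagger p=1$ and $f^\dagger z=0$.

Let $Z_j=(V_j\cdots V_1)^\dagger Z(V_j\cdots V_1)$. By choosing the input, we can make these arbitrary traceless Hermitian involutions. Taking $Z_1,Z_2,Z_3,Z_L$ to be Pauli-$X$ on four different qubits makes the eight vectors

$$
\psi_0,\quad Z_j\psi_0,\quad Z_L\psi_0,\quad Z_LZ_j\psi_0\qquad(j=1,2,3) \tag{3}
$$

linearly independent. Their Gram determinant is real analytic on the connected manifold $U(N)^L$, so it is non-zero on a dense open set. Shrink $\Omega$ into that set. In particular, $\Pi_k=\mathrm{span}(\psi_k,\lambda_k)$ is a plane, and $\Pi_k=V_k\Pi_{k-1}$.

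The *source* of a call is its argument if it is a forward call, and its answer if it is an adjoint call. Replacing $V_k$ by $V_kR$, with $R$ unitary, preserves the answer to any call whose source is fixed by $R$. The run is unchanged for as long as the answers are unchanged. All perturbations below are small enough to stay in $\Omega$.

For a fixed gate $k$, abbreviate $\psi=\psi_{k-1}$, $\lambda=\lambda_{k-1}$ and $\Pi=\Pi_{k-1}$. Let $K=(V_L\cdots V_k)^\dagger Z(V_L\cdots V_k)$, so that $\lambda=K\psi$. Under $V_k\mapsto V_ke^{tT}$, the derivative of $K$ at $t=0$ is $KT-TK$.

### A.2 Calls to a light gate

**Lemma 8.** *On every input in $\Omega$, a light gate $k$ receives exactly two calls, and their sources form a basis of $\Pi_{k-1}$.*

*Proof.* Let $Q$ be the span of the sources, so $\dim Q\le2$. For $j=1,2,3$, put $\mu_j=V_{k-1}\cdots V_{j+1}Z\psi_j$. Then $g_j=2\,\mathrm{Im}(\psi^\dagger K\mu_j)$. The eight vectors $\psi,\mu_j,\lambda,K\mu_j$ are a unitary image of (3), so they are independent.

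Take $a\perp Q$ and $b\perp Q+\Pi$, and set $T=ab^\dagger-ba^\dagger$. Since $TQ=0$, replacing $V_k$ by $V_ke^{tT}$ leaves the entire run unchanged. Exactness gives

$$
0=\frac{d g_j}{dt}=2\,\mathrm{Im}(b^\dagger w_j),\qquad
w_j=(\lambda^\dagger a)\mu_j-(\psi^\dagger a)K\mu_j.
$$

This holds for all such $b$, including $ib$, so $w_j\in Q+\Pi$. If either $\lambda^\dagger a$ or $\psi^\dagger a$ were non-zero, then $\psi,\lambda,w_1,w_2,w_3$ would be five independent vectors in a space of dimension at most four. Hence every $a\perp Q$ is orthogonal to $\Pi$, and $Q=\Pi$. ∎

**Lemma 9.** *On every input in $\Omega$:*

1. *The first source at a light gate $k$ is a non-zero multiple of $\psi_{k-1}$.*
2. *The second call to a light gate is an adjoint call.*
3. *Every first call to a light gate precedes every second call to a light gate.*

*Proof.* (1) The first source $u$ is non-zero by Lemma 8. Suppose that it is not a multiple of $\psi$, and write $\lambda=-\alpha\psi+\beta u$. For any $d\perp\Pi$, use (∗) to choose $T$ with $T\psi=d$ and $Tu=0$.

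The perturbation $V_k\mapsto V_ke^{tT}$ preserves $\psi$ and $u$, so by Lemma 8 it preserves $\Pi$. The derivative of $\lambda$ must therefore lie in $\Pi$. That derivative is $Kd-T\lambda=(K+\alpha I)d$. It follows that $K+\alpha I$ has rank at most four. But $K$ has eigenvalues $\pm1$, each of multiplicity $N/2\ge8$, which is a contradiction.

(2) Choose $T$ with $T\psi=0$ and $T\lambda=d$, where $0\ne d\perp\Pi$. By part 1, the perturbation $V_k\mapsto V_ke^{tT}$ preserves the first answer, and hence the second argument. If the second call were forward, both sources would be preserved, and so would $\Pi$. But $\lambda$ becomes $e^{-tT}\lambda$, which leaves $\Pi$.

(3) Suppose that the second call to $k$ precedes the first call to another light gate $k'$. By Lemma 8, varying $V_{k'}$ cannot change $\Pi_{k-1}$. If $k'<k$, we can vary it to move $\psi_{k'}$ out of $\Pi_{k'}$, which moves $\psi_{k-1}$ out of $\Pi_{k-1}$. If $k'>k$, the perturbation from part 2 at $k'$ moves $\lambda_{k'-1}$ out of $\Pi_{k'-1}$, and so moves $\lambda_{k-1}$ out of $\Pi_{k-1}$. Both cases are contradictions. ∎

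### A.3 Proof of Theorem 5

Let the light gates be $k_1<\dots<k_r$. We claim that

$$(r-1)(N-8)\le S. \tag{4}$$

Given this, the number of calls is at least $2r+3(L-3-r)=3L-9-r$, and the theorem follows. Suppose instead that (4) fails, so that $r\ge2$.

**A family of inputs.** Fix an input in $\Omega$. For $1\le j<r$, put

$$p_j=\psi_{k_j},\qquad l_j=\lambda_{k_j},\qquad W_j=V_{k_{j+1}-1}\cdots V_{k_j+1}.$$

Take unitaries $R_1,\dots,R_{r-1}$ near the identity, and set $R_0=R_r=W_0=I$. Replace each light gate by

$$
V_{k_j}(R)=R_j\,V_{k_j}\,W_{j-1}R_{j-1}^\dagger W_{j-1}^\dagger. \tag{5}
$$

This preserves the total circuit unitary and replaces $(p_j,l_j)$ by $(R_jp_j,R_jl_j)$.

Let $\tau$ be the moment just after the last first call to a light gate. By Lemma 9, up to time $\tau$ each modified gate has been called only on a source proportional to $\psi_{k_j-1}$. Within the family (5), the memory at time $\tau$ therefore depends only on the vectors $R_jp_j$. It is a smooth function $\mathcal M$ of these vectors, on an open subset of a product of unit spheres, with values in $\mathbb R^S$.

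**A direction that the memory misses.** Define

$$
D_j=\{d:\ Xd=d,\quad d\perp p_j,\ l_j,\ Zp_j,\ Zl_j\}.
$$

Each $D_j$ is tangent to the sphere at $p_j$ and has real dimension at least $N-8$. Since (4) fails, the derivative of $\mathcal M$ annihilates a non-zero tuple $(d_1,\dots,d_{r-1})$ with $d_j\in D_j$. Choose an index $h$ with $d_h\ne0$.

The vector $Zd_h$ is orthogonal to $p_h$ and $l_h$. It is also orthogonal to $d_h$, because it lies in the opposite eigenspace of $X$. By (∗), there is a $T$ with

$$Tl_h=iZd_h,\qquad Tp_h=0.$$

The explicit formula for $T$ also gives $Td_h=0$.

Move the base input within the family (5) by $R_h=e^{sT}$, for a small $s\ne0$. This changes neither the $p_j$ nor the function $\mathcal M$. At the new base input, which we use from now on,

$$
d_j\perp p_j,l_j\ \ \text{for all }j,\qquad d_h\perp Zp_h,
$$

$$
\mathrm{Im}\langle l_h|Z|d_h\rangle=-s\|d_h\|^2+O(s^2)\ne0. \tag{6}
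$$

**The later calls miss it too.** By Lemmas 8 and 9, the second call to $k_{j+1}$ returns $W_jz_j$, where $(p_j,z_j)$ is a basis of $\Pi_{k_j}$. Use (∗) to choose $T_j$ with

$$T_jp_j=d_j,\qquad T_jz_j=0,\qquad T_j\Pi_{k_j}\subseteq\mathbb Cd_j.$$

Set $T_0=T_r=0$ and $z_0=0$, and follow the curve of inputs $R_j(t)=e^{tT_j}$.

We show by induction on time that the derivative of the memory at $t=0$ vanishes from $\tau$ onwards. It vanishes at $\tau$ by the choice of the $d_j$. Smooth updates and calls to unmodified gates preserve this property.

The only other steps are second calls to the gates $k_j$, which are adjoint calls. Let $y(t)$ be the argument of such a call, so $y'(0)=0$ by induction. By (5), the derivative of its answer is

$$
W_{j-1}T_{j-1}z_{j-1}-V_{k_j}^\dagger T_j\,y(0).
$$

The first term is zero by construction. For the second, Lemma 8 shows that $R_j(t)^\dagger y(t)$ stays in the fixed plane $\Pi_{k_j}$. Its derivative $-T_jy(0)$ therefore lies in that plane. It also lies in $\mathbb Cd_j$, which is orthogonal to the plane, so it is zero. For $j=r$ this is immediate from $T_r=0$. This completes the induction.

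Every output thus has derivative zero at $t=0$. However, $T_hl_h\in\mathbb Cd_h$ and $d_h\perp Zp_h$, so the true gradient satisfies

$$
\frac{dg_{k_h}}{dt}
=2\,\mathrm{Im}\big(\langle T_hl_h|Z|p_h\rangle+\langle l_h|Z|d_h\rangle\big)
=2\,\mathrm{Im}\langle l_h|Z|d_h\rangle.
$$

This is non-zero by (6), contradicting exactness. ∎

### A.4 Jacobians

Take the observables to be Pauli-$Z$ on qubits $1,\dots,m$, with $m\le n$. Suppose that a gate $k\ge m+2$ receives at most $m$ calls, and let $Q$ be the span of their sources.

For each observable, repeat the proof of Lemma 8 with $j=1,\dots,m+1$. The $2m+4$ vectors corresponding to (3) are generically independent. For an example, take the $Z_j$ to be distinct non-trivial products of $X$ operators on qubits $2,\dots,n$, and the conjugated observable to be $X$ on the first qubit.

If $Q$ failed to contain $\psi$ and that observable's adjoint vector, the argument would place $m+3$ independent vectors in a space of dimension at most $m+2$. Hence $Q$ contains $\psi$ and all $m$ adjoint vectors. These are generically independent, as the uniform superposition for $\psi_L$ shows. This contradicts $\dim Q\le m$.

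Every gate $k\ge m+2$ therefore receives at least $m+1$ calls, giving $(m+1)(L-m-1)$ in total. ∎

## Appendix B: Finite-precision bounds

As usual, we assume that no overflow or underflow occurs.

### B.1 Proof of Proposition 4

Let $e=b/t$. Cut each significand into $t$ blocks of $e$ bits, most significant first, so that $\phi=\phi_1+\dots+\phi_t$. Componentwise, and hence in norm,

$$\|\phi_j+\dots+\phi_t\|\le2^{1-(j-1)e}\|\phi\|.$$

Start with $y=0$. For $j=t,\dots,1$, update $y\leftarrow y+M\phi_j$ entry by entry, rounding each result to $(t+1-j)e$ significand bits. Then discard block $j$ of the input.

During step $j$, the input occupies $je$ significand bits and $y$ occupies $(t+1-j)e$. Their total is $b+e$, as claimed.

Let $E_j$ be the error caused by these roundings after step $j$, with $E_{t+1}=0$. The relative rounding error at that step is at most $2^{-(t+1-j)e}$, so

$$
E_j\le\big(1+2^{-(t+1-j)e}\big)E_{j+1}+2^{1-b}\|M\|\|\phi\|.
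$$

Since $\prod_{a\ge1}(1+2^{-a})<3$, we obtain $E_1\le6t\,2^{-b}\|M\|\|\phi\|$.

Finally, $\sum_j\|\phi_j\|\le3\|\phi\|$. Evaluating the products $M\phi_j$ in working precision therefore contributes at most three times the usual normwise error bound for one product. ∎

### B.2 Proof of Proposition 6

Let $E_j$ now bound the error in $\phi$ at the start of round $j$, so that we can take $E_1=L\eta$. The kick has norm at most $3/2$, while the gates and the reflection preserve the norm of an error. Throughout round $j$, the error is therefore at most

$$E=\tfrac32E_j+(2L+2)\eta.$$

Exact vectors have norm at most $3/2$. If $E\le1/2$, computed vectors have norm at most 2, and each quadratic form has error at most $(\tfrac72E+\eta)\|G_k\|$. As $2\varepsilon=1/\Lambda$, the output error is at most

$$(7E+2\eta)\Lambda\|G_k\|.$$

In the first round, $E=(\tfrac72L+2)\eta$, which gives the constant stated.

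Across a complete round, an incoming error is multiplied by $-(I-i\varepsilon A)^{-1}(I+i\varepsilon A)$. This matrix is unitary for Hermitian $A$, and has norm at most 3 in general. Errors committed within the round are amplified by at most 2 in the release. Hence

$$E_{j+1}\le\rho E_j+(4L+5)\eta,$$

with $\rho=1$ for Hermitian $A$ and $\rho=3$ otherwise. Two general rounds give $E=O(L\eta)$, and $m$ Hermitian rounds give $E=O(mL\eta)$. Substituting these in the output bound proves the remaining claims. ∎
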